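\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ZD}{ZD}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Strata of zero-divisors in Cayley-Dickson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-divisors of the $2^n$-dimensional Cayley-Dickson algebra are
stratified by the dimensions of their annihilators. Biss, Dugger, and
Isaksen found which strata are non-empty and identified the top one. We
compute the dimension of every stratum with an error of at most $8$, and
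exactly whenever the annihilators have dimension at most $2^{n-2}$. We
also count the components of the space of unit vectors whose annihilators
have at least a given dimension. Finally, we give explicit equations for
all strata of the $32$-dimensional algebra, and we identify the second and
third strata in all higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Repeated doubling of the real numbers produces the Cayley-Dickson algebras
$A_0,A_1,A_2,\dots$, with $A_n$ of dimension $2^n$. After the octonions
$A_3$, all of them contain zero-divisors. To measure how badly
cancellation fails at $x$, one uses the annihilator
$\Ann x=\{y: xy=0\}$. This divides the space $\ZD(A_n)$ of zero-divisors
of norm $1$ into strata
\[
\ZD_d(A_n)=\{x\in A_n : \|x\|=1,\ \dim\Ann x=d\},\qquad d>0.
\]

Biss, Dugger, and Isaksen \cite{BDI} proved that $\ZD_d(A_n)$ is non-empty
exactly when $4$ divides $d$ and $d\le 2^n-4n+4$. They also showed that
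the top stratum consists of $2^{n-4}$ copies of the $11$-dimensional
Stiefel manifold $V_2(\R^7)$. With Christensen \cite{BCDI1}, they later
proved that a stratum at fixed distance from the top eventually just
doubles as $n$ increases. They left open the geometry of the pieces being
doubled. Even the stratification of $A_5$ is listed as an open problem in
the recent paper \cite{K}. Our aim is to measure all the strata, and to
describe the first few explicitly.

\subsection{Statement of results}
For $k\ge0$, put
\[
d(n,k)=2^n-4n+4-4k.
\]
Let $\ell(k)$ be the least integer $\ell\ge4$ with $d(\ell,k)>0$, or
equivalently with $k\le 2^{\ell-2}-\ell$. Thus $A_{\ell(k)}$ is the first
algebra having a stratum $k$ steps below the top.

\begin{thm}\label{thm:dim}
Let $n\ge4$, suppose that $d=d(n,k)>0$, and write $\ell=\ell(k)$. Then
\[
4k+4\ell-13\ \le\ \dim \ZD_d(A_n)\ \le\ 4k+4\ell-5.
\]
The upper bound is attained if $d(\ell,k)\le 2^{\ell-2}$. In particular,
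$\dim\ZD_d(A_n)\le 2^n-d-1$, with equality if $d\le 2^{n-2}$.
\end{thm}

Of the $2^{\ell-3}-1$ values of $k$ that share a given $\ell$, the theorem
gives the exact dimension for $2^{\ell-4}$, in all $A_n$ at once. For the
others it leaves an error of at most $8$. It follows that $\ZD(A_n)$ has
dimension $2^n-5$, and that the pairs of unit vectors with $xy=0$ form a
space of dimension $2^n-2$.

\begin{thm}\label{thm:top}
Let $n\ge4$.
\begin{enumerate}[(a)]
\item $\ZD(A_n)$ is the intersection of the unit sphere of
$\C^{2^{n-1}-1}$ with the zero set of a single homogeneous complex
polynomial of degree $2^{n-2}-2$. It is $(2^{n-1}-4)$-connected.
\item If $d(n,k)>0$, then the space of unit vectors $x$ in $A_n$ with
$\dim\Ann x\ge d(n,k)$ has exactly $2^{\max(0,\,n-4-k)}$ components.
\end{enumerate}
\end{thm}

Now consider $A_5$. Any zero-divisor there has the form
\[
x=\big((a_1,a_2+\alpha),(b_1,b_2+\beta)\big),
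\]
with $\alpha,\beta$ real and $a_1,a_2,b_1,b_2$ in the space $\R^7$ of
imaginary octonions. Extend the inner product and cross product of $\R^7$
complex-bilinearly to $\C^7$, write $Q(u)=\ip uu$, and set
\begin{gather*}
u=(a_1+b_2)+i(b_1-a_2),\qquad v=(a_1-b_2)+i(b_1+a_2),\\
t=-\beta+i\alpha,\qquad B=\ip uv .
\end{gather*}

\begin{thm}\label{thm:A5}
For a non-zero $x$ of this form, the dimension of $\Ann x$ is
\begin{enumerate}[(a)]
\item at least $4$ if and only if
$(t^2-B)\big(t^4-2Bt^2+Q(u)Q(v)\big)=0$;
\item at least $8$ if and only if either $t=Q(u)=Q(v)=0$, or else $t^2=B$
and $u\times v\in\spn(u,v)$;
\item at least $12$ if and only if $t^2=B$ and $u\times v=0$;
\item equal to $16$ if and only if $t=Q(u)=Q(v)=0$ and one of $u,v$ is
zero.
\end{enumerate}
\end{thm}

Part (d) is from \cite{BDI}. To describe the strata just below the top,
let $M$ be the space of unit vectors $(u,v)$ in $\C^7\times\C^7$ such that
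$u$ and $v$ are non-zero, $Q(u)=Q(v)=0$, and $u\times v=0$. Let
$M'\subset M$ be the subspace where $u$ and $v$ are proportional.

\begin{thm}\label{thm:next}
\mbox{}
\begin{enumerate}[(a)]
\item For $n\ge5$, the stratum $\ZD_{2^n-4n}(A_n)$ has $2^{n-5}$
components. Each has dimension $17$ and is homeomorphic to the space
$\ZD_{12}(A_5)$ given by Theorem~\ref{thm:A5}.
\item For $n\ge6$, the stratum $\ZD_{2^n-4n-4}(A_n)$ is homeomorphic to
$2^{n-5}$ disjoint copies of $\ZD_8(A_5)\amalg M\amalg M'$. The latter
space has four components, of dimensions $23$, $21$, $17$, and $13$.
\end{enumerate}
\end{thm}

All of the proofs start by rewriting $xy=0$ in terms of a complex cross
product. The strata then become rank loci in a linear space of
skew-symmetric complex matrices. The key step is
Proposition~\ref{prop:linear}, which bounds the linear subspaces of these
loci. Combined with an incidence argument, it controls the elements to
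which the recursion of \cite{BCDI1} does not apply.

\subsection{Presentation of the paper}
The closest earlier work is \cite{BCDI1}. That paper introduces a
splitting of a subspace of codimension $4$ in $A_n$ and computes the
dimensions of annihilators in this subspace recursively, with particular
attention to $A_5$. In our coordinates the subspace is $t=0$. The
splitting, Proposition~\ref{prop:tzero}, Lemma~\ref{lem:stable}, and in
substance the case $t=0$ of Theorem~\ref{thm:A5} are due to those authors.
We include short proofs in our notation.

The zero-divisors of $A_4$ were determined in \cite{KY} and \cite{M1}, and
their Riemannian geometry is studied in \cite{R}. Special families in the
higher algebras appear in \cite{M1}, \cite{M2}, and \cite{Z}. The
eigenvalues of multiplication operators are the subject of \cite{M2},
\cite{BCDI2}, and \cite{P}. Koebisu \cite{K} uses them to construct a
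non-negative real polynomial of degree $2^{n-1}-2$ that detects
zero-divisors.

\section{Complex cross product}

The algebra $A_n=A_{n-1}\times A_{n-1}$ has conjugation
$(a,b)^*=(a^*,-b)$ and product
\[
(a,b)(c,d)=(ac-d^*b,\ da+bc^*).
\]
Let $\C_n^\perp$ be the space of pairs $(a,b)$ with $a$ and $b$ both
imaginary. We take three facts from \cite{BDI}.
\begin{enumerate}[(F1)]
\item The form $\ip xy=\operatorname{Re}(xy^*)$ is a Euclidean inner
product, for which left multiplication by an imaginary element is
skew-symmetric \cite[3.2, 3.5]{BDI}.
\item If $xy=0$ with $x,y\neq0$, then $x$ and $y$ lie in $\C_n^\perp$
\cite[9.5]{BDI}.
\item If $n\ge2$ and $x\ne0$, then $\dim\Ann x\le 2^n-4n+4$
\cite[9.10]{BDI}.
\end{enumerate}
What follows is a bilinear version of the Hermitian structure used there.

For imaginary $a$ and $x$, write $ax=-\ip ax+a\times x$. Then $a\times x$
is imaginary. By (F1) and the identity $(ax)^*=xa$, the trilinear form
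$\ip{a\times x}{y}$ is alternating.

\begin{defn}
For $n\ge4$, let $V_n$ be the complexification of the space of imaginary
elements of $A_{n-1}$, with $\ip{-}{-}$ and $\times$ extended
complex-bilinearly. We identify $\C_n^\perp$ with $V_n$ by
$(a,b)\mapsto a+ib$. For $z$ in $V_n$, let $C_z$ be the map
$w\mapsto z\times w$, with kernel $K(z)$ and image $I(z)$.
\end{defn}

Put $R_n=2^{n-2}-1$, so that $\dim V_n=2R_n+1=R_{n+1}$. Since $C_z$ is
skew-symmetric, we have $I(z)=K(z)^\perp$, and we may write
\[
\dim I(z)=2\rho(z),\qquad \dim K(z)=2j(z)+1,\qquad \rho(z)+j(z)=R_n.
\]
Call $j(z)$ the \textbf{corank} of $z$, and call $z$ \textbf{regular} if
$j(z)=0$.

The subsets of complex vector spaces that we consider are constructible,
and their dimensions are complex dimensions. A complex cone of dimension
$m>0$ meets the unit sphere in a set of real dimension $2m-1$.

\begin{prop}\label{prop:ann}
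If $z\in V_n$ is non-zero, then $\dim_\R\Ann z=4j(z)$.
\end{prop}

\begin{proof}
For imaginary $a,b,x,y$, the product $(a,b)(x,y)$ equals
\[
\big(a\times x-b\times y-\ip ax-\ip by,\
-a\times y-b\times x+\ip bx-\ip ay\big).
\]
With $z=a+ib$ and $w=x+iy$, this vanishes exactly when $z\times w=0$ and
$\ip z{\bar w}=0$. By (F2), $\Ann z$ is therefore the Hermitian complement
of $\C z$ in $K(z)$.
\end{proof}

The \textbf{excess} of a non-zero $z\in V_n$ is $\rho(z)-(n-2)$. Thus $z$
has excess $k$ exactly when $\dim\Ann z=d(n,k)$, and (F3) says that
$k\ge0$. Let $\Sigma_n(k)$ be the cone of elements of excess $k$. When
$d(n,k)>0$, its unit vectors form $\ZD_{d(n,k)}(A_n)$.

In $V_4=\C^7$, the alternative law of the octonions gives
\begin{equation}\label{eq:oct}
u\times(u\times x)=\ip ux u-Q(u)x,\qquad
Q(u\times x)=Q(u)Q(x)-\ip ux^2.
\end{equation}
We call $u$ \textbf{null} if $Q(u)=0$.

\begin{lemma}\label{lem:V4}
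Let $u\in V_4$ be non-zero. If $u$ is not null, then it is regular and
$I(u)=u^\perp$. If $u$ is null, then $j(u)=1$ and
$I(u)=\{v: u\times v\in\C u\}$.
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{eq:oct}. If $u$ is null, then
$C_u^2$ has rank $1$, so $\dim K(u)\ge3$. Equality holds by (F3). By
\eqref{eq:oct}, the $4$-dimensional space $I(u)$ is contained in
$C_u^{-1}(\C u)$, which has dimension at most $4$.
\end{proof}

\section{Doubling formulas}

The coordinates in this section extend the splitting of \cite{BCDI1}.

\begin{defn}
For $u,v\in V_n$ and $t\in\C$, let
\[
[u,v,t]=\big(\tfrac12(u+v),\ \tfrac i2(u-v)-it\big)\in V_{n+1}
\subset A_n\otimes\C .
\]
Write $u^+=[u,0,0]$, $v^-=[0,v,0]$, and $f=[0,0,1]$.
\end{defn}

These are linear coordinates on $V_{n+1}$. For $n=4$ they are the
coordinates of Theorem~\ref{thm:A5}.

\begin{lemma}\label{lem:mult}
The product $[u,v,t]\times[x,y,s]$ equals
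\[
\big[\,v\times y+tx-su,\ \ u\times x-ty+sv,\ \
\tfrac12(\ip vx-\ip uy)\,\big].
\]
\end{lemma}

\begin{proof}
We have $u^+=\frac12(u,iu)$, $v^-=\frac12(v,-iv)$, and $f=-i(0,1)$. The
formula in the proof of Proposition~\ref{prop:ann}, extended bilinearly,
gives
\[
u^+\times x^+=(u\times x)^-,\quad v^-\times y^-=(v\times y)^+,\quad
u^+\times y^-=-\tfrac12\ip uy f.
\]
From $(0,1)(x,y)=(y,-x)$ we get $f\times x^+=x^+$ and $f\times y^-=-y^-$.
\end{proof}

In particular, $[u,v,t]\mapsto[v,u,-t]$ preserves the cross product, so
$u$ and $v$ play symmetric roles. We also see that for $w\ne0$,
\begin{equation}\label{eq:image}
I(w^+)=\C w^+\oplus I(w)^-\oplus\C f.
\end{equation}

\begin{defn}
Vectors $u$ and $v$ in $V_n$ are \textbf{linked} if $u\in I(v)$ and
$v\in I(u)$.
\end{defn}

Linked vectors are orthogonal, and $0$ is linked only to itself. Non-zero
linked pairs correspond to the $D$-locus of \cite{BCDI1}, and the next
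result is a form of Theorem 1.5 of that paper.

\begin{prop}\label{prop:tzero}
Let $z=[u,v,0]$. If $u$ and $v$ are linked, then
$\rho(z)=\rho(u)+\rho(v)$ and $j(z)=j(u)+j(v)+1$. Otherwise,
$\rho(z)=\rho(u)+\rho(v)+1$ and $j(z)=j(u)+j(v)$.
\end{prop}

\begin{proof}
The space $K(z)$ is defined by $v\times y=su$, $u\times x=-sv$, and
$\ip vx=\ip uy$. The solutions with $s=0$ form the kernel of the
functional $\ip vx-\ip uy$ on $K(u)\oplus K(v)$. This functional is zero
exactly when $u$ and $v$ are linked. The first two equations can be solved
with $s=1$ exactly when $u$ and $v$ are linked, and then both sides of the
third vanish. So $\dim K(z)$ is $\dim K(u)+\dim K(v)+1$ in the linked case
and $\dim K(u)+\dim K(v)-1$ otherwise.
\end{proof}

It follows that $u\mapsto u^\pm$ preserves excess. Also, if $u,v\in V_n$
are non-zero with excesses $p$ and $q$, then $[u,v,0]$ has excess
\begin{equation}\label{eq:excess}
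p+q+n-3\ \text{ if they are linked},\qquad p+q+n-2\ \text{ otherwise}.
\end{equation}

\begin{prop}\label{prop:tnonzero}
Let $z=[u,v,t]\in V_{n+1}$ with $t\ne0$. Then
\[
2j(z)=\dim\{(x,y): u\times x=ty,\ v\times y=-tx\}=\dim\ker(t^2+C_vC_u).
\]
Moreover, $\rho(z)\ge2^{n-2}$, and $z$ is regular if $u$ or $v$ is zero.
\end{prop}

\begin{proof}
The vectors $[x,y,0]$ in $K(z)$ form a complement to $\C z$. They are
defined by the two displayed equations, since these imply
$\ip vx=\ip uy=0$. Eliminating $y$ gives the second description, and hence
the last claim. Finally, $2j(z)\le 2R_n+1$, so $\rho(z)\ge R_n+1$.
\end{proof}

\section{Linear spaces of zero-divisors}

\begin{prop}\label{prop:linear}
Let $L$ be a non-zero linear subspace of $V_n$, and let $r$ be the maximum
of $\rho$ on $L$. If $r<R_n$, then $\dim L\le 2r-1$.
\end{prop}

\begin{proof}
For $n=4$ we have $r=2$. In this case $L$ is totally isotropic in $\C^7$,
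so $\dim L\le3$.

Assume the result for $V_n$, write $R=R_n\ge3$, and let
$L\subset V_{n+1}$. Let $L_0$ be the subspace where $t=0$, so that
$\dim L\le\dim L_0+1$. Let $L_1$ and $L_2$ be the images of $L_0$ under
the coordinates $u$ and $v$, and let $r_1$ and $r_2$ be the maxima of
$\rho$ on them. By symmetry, assume that $r_1\ge r_2$. We have
$\dim L_i\le 2r_i-1$ if $0<r_i<R$. In all cases $\dim L_i\le2r_i+1$, with
equality only if $L_i=V_n$. Let $U$ be the dense open subset of $L_0$
where $\rho(u)=r_1$ and $\rho(v)=r_2$.

\medskip\noindent
\textbf{Case 1: $r_2=0$.} Then $L_2=0$. If $L_1=0$ as well, then
$\dim L=1$ and we are done. Otherwise $r\ge r_1+1$, so
$\dim L\le 2r_1+2\le2r$. Equality would force $L_0=V_n^+$ and $L\ne L_0$.
Then $L$ would contain a vector $[0,v,1]$, which is impossible because
such a vector is regular.

\medskip\noindent
\textbf{Case 2: $r_2>0$, and some pair in $U$ is not linked.} Then
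$r_1+r_2+1\le r<2R+1$, so $r_2<R$. Therefore
\[
\dim L\le(2r_1+1)+(2r_2-1)+1\le2r-1.
\]

\medskip\noindent
\textbf{Case 3: $r_2>0$, and every pair in $U$ is linked.} Now
$r\ge r_1+r_2$. If $r_1<R$, then
$\dim L\le(2r_1-1)+(2r_2-1)+1\le2r-1$.

Suppose that $r_2<r_1=R$, and choose $[u,v,0]$ in $U$. On a dense subset
of the fiber of $L_0\to L_2$ over $v$, the first coordinate lies in
$I(v)$. So this fiber has dimension at most $2r_2$, and
$\dim L\le 2r_2+(2r_2-1)+1<2r$.

Finally, suppose that $r_1=r_2=R$. The non-degenerate quadratic form
$\ip uv$ on $V_n\oplus V_n$ vanishes on $L_0$. Hence $\dim L_0\le2R+1$,
and $\dim L\le2R+2\le4R-1\le2r-1$.
\end{proof}

Let $S_n(r)=\{z\in V_n:\rho(z)=r\}$, and let $\Lambda_n(r,s)$ be the set
of linked pairs in $S_n(r)\times S_n(s)$.

\begin{cor}\label{cor:linked}
If $\Lambda_n(r,s)$ is non-empty, then
$\dim\Lambda_n(r,s)\le\dim S_n(r)+2r$. The inequality is strict if
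$0<r=s<R_n$.
\end{cor}

\begin{proof}
The fiber over $u\in S_n(r)$ lies in the $2r$-dimensional space $I(u)$. If
$0<r<R_n$, then Proposition~\ref{prop:linear} shows that $\rho>r$
somewhere on $I(u)$. So when $s=r$, the fiber lies in a proper closed
subset of $I(u)$.
\end{proof}

\section{Upper bounds for the strata}

\begin{prop}\label{prop:upper}
For all $n\ge4$ and all $r$ and $s$,
\[
\dim S_n(r)\le 2r+2\qquad\text{and}\qquad
\dim\Lambda_n(r,s)\le 2r+2s+1.
\]
\end{prop}

\begin{proof}
For fixed $n$, the first inequality implies the second. Indeed, we may
assume that $0<r\le s$. Corollary~\ref{cor:linked} gives the bound $4r+2$
if $r<s$, and $4r+1$ if $r=s<R_n$. It also gives $4r+1$ if $r=s=R_n$,
since then $\dim S_n(r)\le2r+1$.

We prove the first inequality by induction. For $n=4$, the possible values
$r=0,2,3$ give dimensions $0,6,7$. Assume both inequalities for $V_n$, and
consider $S_{n+1}(r)$. By Proposition~\ref{prop:tzero}, the part where
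$t=0$ is covered by products $S_n(p)\times S_n(q)$ with $p+q=r-1$ and by
sets $\Lambda_n(p,q)$ with $p+q=r$. All of these have dimension at most
$2r+2$.

The part where $t\neq0$ is isomorphic to $Z\times\C^\times$, with
$Z=\{(u,v):\rho([u,v,1])=r\}$. Put $N=\dim V_n=R_{n+1}$, and let
\[
\Gamma=\{(u,v,x,y): (u,v)\in Z,\ u\times x=y,\ v\times y=-x\}.
\]
By Proposition~\ref{prop:tnonzero}, $\dim\Gamma=\dim Z+2(N-r)$.

Now project $\Gamma$ to the coordinates $(x,y)$. The equations say that
$y\in I(x)$ and $x\in I(y)$, so $(x,y)$ lies in some $\Lambda_n(p,q)$.
Once $(x,y)$ is fixed, $u$ is confined to a coset of $K(x)$ and $v$ to a
coset of $K(y)$. The part of $\Gamma$ over $\Lambda_n(p,q)$ therefore has
dimension at most
\[
(2p+2q+1)+(N-2p)+(N-2q)=2N+1.
\]
Thus $\dim Z\le2r+1$, as required.
\end{proof}

\begin{prop}\label{prop:upper2}
For all $n\ge4$ and $k\ge0$, we have $\dim\Sigma_n(k)\le 2k+2\ell(k)-2$.
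\end{prop}

\begin{proof}
Proposition~\ref{prop:upper} says that $\dim\Sigma_n(k)\le2k+2n-2$. This
suffices when $n\le\ell(k)$, and in particular when $n=4$. Assume the
result in $V_n$ for every excess, and consider $\Sigma_{n+1}(k)$ with
$\ell=\ell(k)\le n$.

An element $[u,v,t]$ of this set has $\rho=k+n-1<2^{n-2}$, so $t=0$ by
Proposition~\ref{prop:tnonzero}. The elements with $u=0$ or $v=0$ form two
copies of $\Sigma_n(k)$, which obey the bound.

It remains to treat non-zero $u$ and $v$, say with excesses $p\le q$. By
\eqref{eq:excess},
\[
2p\le k-n+3\le 2^{\ell-2}-2\ell+3.
\]
Hence $p\le 2^{\ell-3}-(\ell-1)$, which forces $\ell\ge5$ and
$\ell(p)\le\ell-1$. By induction, $\dim\Sigma_n(p)\le2p+2\ell-4$. The
unlinked pairs have $k=p+q+n-2$, and they form a set of dimension at most
\[
(2p+2\ell-4)+(2q+2n-2)=2k+2\ell-2.
\]
The linked pairs have $k=p+q+n-3$. By Corollary~\ref{cor:linked}, they
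form a set of dimension at most
\[
(2p+2\ell-4)+2(p+n-2)\le 2k+2\ell-2. \qedhere
\]
\end{proof}

\section{Constructions of large families}

We begin by applying a standard Pfaffian construction for alternating
trilinear forms.

\begin{prop}\label{prop:pf}
There is a non-zero homogeneous polynomial $P$ on $V_n$, of degree
$2^{n-2}-2$, whose zeros are exactly the non-regular vectors.
\end{prop}

\begin{proof}
In an orthonormal basis, $C_z$ is a skew-symmetric matrix of size
$2R_n+1$. Let $p_a(z)$ be $(-1)^a$ times the Pfaffian obtained by deleting
row and column $a$. It is homogeneous of degree $R_n$. The vector $p(z)$
lies in $K(z)$, and it is non-zero exactly when $z$ is regular. In that
case $K(z)=\C z$. So $z_ap_b=z_bp_a$ identically, and unique factorization
gives $p(z)=P(z)z$ with $P$ of degree $R_n-1$. Regular vectors exist by
Lemma~\ref{lem:V4} and Proposition~\ref{prop:tnonzero}, so $P\ne0$.
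\end{proof}

If $\rho$ takes the constant value $r$ on a non-empty set $Y$, define the
\textbf{defect} of $Y$ to be $2r+2-\dim Y$. It is non-negative by
Proposition~\ref{prop:upper}. Let $g_n(j)$ be the defect of the set of all
vectors of corank $j$ in $V_n$.

Proposition~\ref{prop:tzero} gives the following addition rule. Suppose
that the unlinked pairs in $Y\times Y'$ form a subset of full dimension.
Then the corresponding vectors $[u,v,0]$ form a set whose corank and
defect are the sums of those of $Y$ and $Y'$.

\begin{lemma}\label{lem:exact}
If $1\le j\le2^{n-4}$, then $g_n(j)=0$.
\end{lemma}

\begin{proof}
The non-regular vectors have codimension $1$ by
Proposition~\ref{prop:pf}. Those of corank at least $2$ have codimension
at least $3$ by Proposition~\ref{prop:upper}. Hence $g_n(1)=0$.

For $j\ge2$, write $j=j_1+j_2$ with $1\le j_1,j_2\le2^{n-5}$, and put
$r_i=R_{n-1}-j_i$. By induction, $S_{n-1}(r_1)\times S_{n-1}(r_2)$ has
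dimension $2r_1+2r_2+4$. The linked pairs have smaller dimension by
Proposition~\ref{prop:upper}, so the addition rule applies.
\end{proof}

\begin{lemma}\label{lem:near}
If $1\le j<2^{n-3}$, then $g_n(j)\le4$.
\end{lemma}

\begin{proof}
Suppose first that $n\ge6$, and put $h=2^{n-6}$. We claim that
\begin{equation}\label{eq:step}
g_n(a+b)\le g_{n-1}(a)+2\qquad\text{if } 1\le a<4h
\text{ and } 4h\le b<5h.
\end{equation}
Write $b=R_{n-2}+c$, so that $1\le c\le h$. Let $Y'$ consist of the
vectors $w^+$, where $w\in V_{n-2}$ has corank $c$. It has corank $b$, and
its defect is $2$ by Lemma~\ref{lem:exact}.

A vector $[p,q,\tau]$ of corank $a$ in $V_{n-1}$ is neither zero nor
regular, so $(p,q)\ne(0,0)$. By symmetry, the set $Y$ of such vectors with
$p\ne0$ has defect $g_{n-1}(a)$. By \eqref{eq:image}, an element of $Y$
can be linked to $w^+$ only if $w\in\C p$. Since $\dim Y'>1$, the addition
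rule proves \eqref{eq:step}.

Lemma~\ref{lem:exact} covers $j\le4h$. Taking $a\le2h$ in \eqref{eq:step},
we find that $g_n(j)\le2$ for all $1\le j\le7h-1$. If $n\ge7$, apply this
last conclusion to $V_{n-1}$ and use \eqref{eq:step} again. We obtain
$g_n(j)\le4$ for $1\le j\le\frac{17}2h-2$. This range includes $8h-1$
because $h\ge2$.

The only cases not yet covered are $(n,j)=(5,3)$ and $(6,7)$. In both,
$j=R_{n-1}$. The vectors $w^+$ with $w$ regular in $V_{n-1}$ have this
corank, and they form a set of defect $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The upper bound is Proposition~\ref{prop:upper2}. For the lower bound, put
$j=d(\ell,k)/4$. If $\ell=4$, then $j=1$. If $\ell>4$, then
$0\ge d(\ell-1,k)=4j-2^{\ell-1}+4$. In either case $1\le j<2^{\ell-3}$.
Iterating $u\mapsto u^+$ embeds $\Sigma_\ell(k)$ in $\Sigma_n(k)$, so
\[
\dim\Sigma_n(k)\ge 2k+2\ell-2-g_\ell(j).
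\]
Now apply Lemmas~\ref{lem:exact} and~\ref{lem:near}, and pass to unit
vectors. For the last sentence of the theorem, note that
$2^n-d-1=4k+4n-5$, that $\ell\le n$, and that $\ell=n$ if $d\le2^{n-2}$.
\end{proof}

\section{Connectivity}

Let $X_n(k)$ be the set of non-zero vectors of excess at most $k$. It is
closed in $V_n-\{0\}$. The following is the stability theorem
\cite[Theorem 1.7]{BCDI1}.

\begin{lemma}\label{lem:stable}
If $n\ge k+4$, then $X_{n+1}(k)=X_n(k)^+\amalg X_n(k)^-$, and likewise for
$\Sigma_{n+1}(k)$.
\end{lemma}

\begin{proof}
If $t\ne0$, then $[u,v,t]$ has excess at least $2^{n-2}-n+1\ge n-3>k$. If
$t=0$ and $u,v\neq0$, then its excess is again at least $n-3$, by
\eqref{eq:excess}.
\end{proof}

\begin{prop}\label{prop:conn}
If $4\le n\le k+4$, then $X_n(k)$ is path-connected.
\end{prop}

\begin{proof}
The space $X_4(k)$ is obtained by removing $0$ from $\C^7$ or from the
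irreducible quadric $Q=0$, so it is path-connected. Suppose that $X_n(k)$
is path-connected and that $n\le k+3$. If $X_{n+1}(k)$ contains a regular
vector, then it is all of $V_{n+1}-\{0\}$. So we may assume that it
contains no multiple of $f$.

Let $[u,v,t]$ belong to $X_{n+1}(k)$, with $u\ne0$. By
Propositions~\ref{prop:tzero} and~\ref{prop:tnonzero}, the corank of
$[u,s^2v,st]$ is the same for all $s\ne0$. Letting $s$ go from $1$ to $0$
joins our point to $X_n(k)^+$. Similarly, any point with $v\ne0$ is joined
to $X_n(k)^-$.

It remains to join these two subspaces. Start with a non-zero null vector
in $V_4$ and apply $(-)^+$ repeatedly. This gives $w\in V_n$ of excess
$0$, and $w\in I(w)$ by Lemma~\ref{lem:V4} or \eqref{eq:image}. By
\eqref{eq:excess}, the excess along the segment $[(1-s)w,sw,0]$ is at most
$n-3\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
The first claim of (a) follows from Propositions~\ref{prop:ann}
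and~\ref{prop:pf}. Milnor proved that a complex hypersurface through the
origin of $\C^m$, with arbitrary singularities, meets a small sphere about
the origin in an $(m-3)$-connected space \cite[Theorem 5.2]{Mi}. Since $P$
is homogeneous, this gives the second claim. Part (b) follows from
Proposition~\ref{prop:conn} and Lemma~\ref{lem:stable}.
\end{proof}

\section{Zero-divisors in $A_5$}

For $u,v\in V_4$, write
\[
B=\ip uv,\qquad \Delta=B^2-Q(u)Q(v)=-Q(u\times v),\qquad T=-C_vC_u.
\]
Since $u\times v$ is orthogonal to $u$ and $v$, the condition
$u\times v\in\spn(u,v)$ implies that $\Delta=0$. The next lemma is a
polarized form of the computation of eigenvalues in $A_4$ in
\cite[Section 7]{BCDI2}.

\begin{lemma}\label{lem:char}
We have
$\det(\lambda-T)=\lambda(\lambda-B)^2\big((\lambda-B)^2-\Delta\big)^2$.
\end{lemma}

\begin{proof}
Both sides are polynomial in $u$ and $v$, so we may take these vectors to
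be real and independent. Then $u$, $v$, and $u\times v$ span the imaginary
part of a quaternion subalgebra. On that space $Tx=Bx-\ip vx u$, which
contributes the factor $\lambda(\lambda-B)^2$.

The orthogonal complement in $\R^7$ is invariant under $C_u$ and $C_v$. On
it, \eqref{eq:oct} gives $C_u^2=-Q(u)$, $C_v^2=-Q(v)$, and
$C_uC_v+C_vC_u=-2B$. Hence $T^2-2BT+Q(u)Q(v)=0$ there. This quadratic is
irreducible over $\R$ because $\Delta<0$, so its square is the remaining
factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A5}]
We compute $j=j([u,v,t])$ and apply Proposition~\ref{prop:ann}.

\medskip\noindent
\textbf{Case 1: $t\ne0$.} Here $2j=\dim\ker(t^2-T)$, so
Lemma~\ref{lem:char} gives (a). It also shows that if $j\ge2$, then
$t^2-B$ is a multiple root of $\mu(\mu^2-\Delta)$. This means that $t^2=B$
and $\Delta=0$. The conditions in (b) and (c) imply these two equations as
well, so we now assume them.

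Then $Q(u)\ne0$. Write $v=cu+w$, where $c=B/Q(u)\ne0$. The vector $w$ is
null and orthogonal to $u$. By \eqref{eq:oct},
\[
(B-T)x=c\ip ux u+w\times(u\times x).
\]
Since $V_4=\C u\oplus u^\perp$ and $C_u$ is invertible on $u^\perp$, the
image of $B-T$ is $\C u+C_w(u^\perp)$. Its dimension is $7-2j$. There are
three possibilities.
\begin{enumerate}[(i)]
\item If $w=0$, then $j=3$.
\item If $w\ne0$ and $u\in I(w)$, then $K(w)\subset u^\perp$, so
$C_w(u^\perp)$ has dimension $3$. Since $7-2j$ is odd, $j=2$.
\item If $w\ne0$ and $u\notin I(w)$, then $K(w)\not\subset u^\perp$, so
$C_w(u^\perp)=I(w)$. The image has dimension $5$, and $j=1$.
\end{enumerate}
Now $u\times v=u\times w$ vanishes exactly when $w=0$. Being orthogonal to
$u$, it lies in $\spn(u,v)$ exactly when it lies in $\C w$. For $w\ne0$,
this is condition (ii) by Lemma~\ref{lem:V4}. This proves (b), (c), and
(d).

\medskip\noindent
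\textbf{Case 2: $t=0$.} We use Proposition~\ref{prop:tzero} and
Lemma~\ref{lem:V4}. If one of $u,v$ is zero, then $B=0$ and $u\times v=0$.
In this case $j=4$ if the other vector is null, and $j=3$ if it is not.
Now let both be non-zero.

If neither is null, then $j=1$ when $B=0$, and $j=0$ otherwise. When $B=0$
we have $\Delta\ne0$, so $u\times v\notin\spn(u,v)$.

If just one is null, say $u$, then $u\times v\ne0$ because $K(v)=\C v$.
The pair is linked exactly when $B=0$ and $u\times v\in\C u$. When $B=0$,
the second condition is equivalent to $u\times v\in\spn(u,v)$, since
$u\times v$ is orthogonal to $v$. We get $j=2$ for linked pairs, and $j=1$
otherwise.

If both are null, then they are linked exactly when
$u\times v\in\C u\cap\C v$, that is, when $u\times v=0$. In that case
$B^2=\Delta=0$ and $j=3$. Otherwise $j=2$.

Each of these outcomes agrees with (a) through (d).
\end{proof}

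\section{The second and third strata}

Let $\widehat M$ and $\widehat M'$ be the cones of non-zero multiples of
elements of $M$ and $M'$. If $u$ is non-zero and null, then every vector
in $K(u)$ is null, by Lemma~\ref{lem:V4}. So $\widehat M$ and
$\widehat M'$ are bundles over the non-zero null vectors, with fibers
$\C^3-\{0\}$ and $\C-\{0\}$. They are connected, of dimensions $9$ and
$7$.

\begin{lemma}\label{lem:12}
The space $\ZD_{12}(A_5)$ is connected and has dimension $17$.
\end{lemma}

\begin{proof}
Let $[u,v,t]$ lie in $\Sigma_5(1)$, so that $u\times v=0$ and $t^2=B$. If
$u$ and $v$ are independent, then both are null and $t=0$. Thus
$\Sigma_5(1)$ is the union of $\widehat M\times\{0\}$ and the set of its
points of the form $[\alpha w,\beta w,t]$.

The latter set is the image of a Zariski open subset of the irreducible
$9$-dimensional hypersurface $t^2=\alpha\beta Q(w)$, under a map with
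positive-dimensional fibers. So it is connected, of dimension at most $8$.
The two sets meet at $[w,w,0]$ for any non-zero null $w$.
\end{proof}

\begin{lemma}\label{lem:8}
The space $\ZD_8(A_5)$ has two components, of dimensions $23$ and $21$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:A5}, $\Sigma_5(2)$ is the union of the relatively
closed sets
\begin{align*}
W_1&=\{t=Q(u)=Q(v)=0,\ u\times v\ne0\},\\
W_2&=\{t^2=B,\ 0\ne u\times v\in\spn(u,v)\}.
\end{align*}
The first is a non-empty Zariski open subset of a product of two
irreducible quadrics. It is connected, of dimension $12$.

At a point of $W_2$, the vector $w=u\times v$ is null. Any $h$ in
$\spn(u,v)$ but not in $\C w$ satisfies $h\times w=cw$ with $c\ne0$. Hence
$h\in I(w)$, and \eqref{eq:oct} gives $Q(h)=-c^2\ne0$. In particular, $u$
and $v$ are not both null, so $W_1$ and $W_2$ are disjoint.

Conversely, choose a non-zero null $w$, a non-null $h\in I(w)$, and a
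basis $u=\alpha h+\gamma w$, $v=\beta h+\delta w$ of their span. Then
choose $t$ with $t^2=\alpha\beta Q(h)$. By Lemma~\ref{lem:V4}, $[u,v,t]$
lies in $W_2$, and we have just seen that every point arises in this way.
The choices form a variety of dimension $6+4+4=14$, which is irreducible
because $\alpha\beta Q(h)$ is not a square. The fibers over $W_2$ have
dimension $3$, since $w$ varies in a line and $h$ in a plane. So $W_2$ is
connected, of dimension $11$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:next}]
Part (a) follows from Lemmas~\ref{lem:stable} and~\ref{lem:12}.

For (b), Lemma~\ref{lem:stable} shows that $\Sigma_n(2)$ consists of
$2^{n-6}$ copies of $\Sigma_6(2)$. An element $[u,v,t]$ of $\Sigma_6(2)$
has $\rho=6<8$, so $t=0$. Those with $u=0$ or $v=0$ give two copies of
$\Sigma_5(2)$. By \eqref{eq:excess}, the others are exactly the linked
pairs of elements of excess $0$ in $V_5$.

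By Theorem~\ref{thm:A5}(d), the elements of excess $0$ are the vectors
$w^\pm$ with $w$ non-zero and null. Let $w_1$ and $w_2$ be non-zero and
null. By \eqref{eq:image} and symmetry, $w_1^\pm$ and $w_2^\pm$ are linked
exactly when $w_1$ and $w_2$ are proportional. Likewise, $w_1^\pm$ and
$w_2^\mp$ are linked exactly when $w_1$ and $w_2$ are linked, that is,
when $w_1\times w_2=0$. This gives two copies each of $\widehat M'$ and
$\widehat M$.

The six pieces are disjoint. Each is closed in $\Sigma_6(2)$, being its
intersection with a linear subspace. Now divide by positive real scalars
and apply Lemma~\ref{lem:8}.
\end{proof}

\begin{remark}
The upper bound of Theorem~\ref{thm:dim} is not always attained. For
$k=1$ it is $19$, while the stratum has dimension $17$. The exact
dimension when $d(\ell,k)>2^{\ell-2}$ remains open in general. Since it is
odd, Theorem~\ref{thm:dim} leaves five possible values.
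\end{remark}

\end{document}
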